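# A short proof of Whitham's conjecture on the highest cusped wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström and Wahlén proved that the main branch of periodic travelling waves of the Whitham equation ends in a highest wave, with a cusp of Hölder regularity exactly 1/2. We give a short, self-contained proof. The branch is constructed by the implicit function theorem, without global bifurcation theory. The regularity of the highest wave is inherited from two explicit estimates for smooth waves.

## 1. Introduction

Travelling waves of speed $\mu$ for the Whitham equation solve

$$-\mu\varphi+L\varphi+\varphi^2=0,\tag{1}$$

where $L$ is the Fourier multiplier with symbol $m(\xi)=\sqrt{\tanh\xi/\xi}$. Whitham [14, p. 479] conjectured that there is a highest wave, with a square-root cusp at height $\mu/2$.

Fix a period $P>0$ and an exponent $\alpha\in(\frac12,1)$, and put

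$$\ell=P/2,\qquad k=2\pi/P,\qquad \mu^*=m(k)<1,\qquad d(x)=\operatorname{dist}(x,P\mathbb Z).$$

Let $X$ be the space of even, $P$-periodic $C^\alpha$ functions. Let $\mathcal U=\{(\varphi,\mu)\in X\times\mathbb R:\varphi<\mu/2\}$, and let $\mathcal S$ be the set of solutions of (1) in $\mathcal U$.

### Known results

Ehrnström and Wahlén [7] proved the conjecture, building on work of Ehrnström and Kalisch [4]. Provided $\mu$ is not constant on the local bifurcation branch, analytic global bifurcation theory [2, Theorem 9.1.1] gives a continuous, locally injective curve $\mathfrak R(s)=(\varphi(s),\mu(s))\in\mathcal S$, $s\ge0$, with

$$\mathfrak R(0)=(0,\mu^*),\qquad \varphi(s)=s\cos kx+o(s)\ \text{ in } X\text{ as }s\to0.\tag{2}$$

This curve satisfies at least one of the following alternatives:

- (i) $\|\mathfrak R(s)\|_{X\times\mathbb R}\to\infty$ as $s\to\infty$;
- (ii) $\operatorname{dist}(\mathfrak R,\partial\mathcal U)=0$;
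- (iii) $\mathfrak R$ is periodic.

The main theorem of [7] says that (i) and (ii) both occur, and that every unbounded sequence $s_n$ has a subsequence along which $\varphi(s_n)$ converges uniformly to a solution with $\varphi(0)=\mu/2$. This solution is even, strictly increasing on $(-P/2,0)$ and smooth off $P\mathbb Z$. It belongs to $C^{1/2}(\mathbb R)$ and has Hölder regularity exactly $1/2$ at its crests.

To my knowledge, [7] contains the only previous proof of this theorem. Its scheme has been adapted to other equations [9, 12], and its results are used in the construction of highest solitary waves [6, 13]. For $P=2\pi$, Enciso, Gómez-Serrano and Vergara [8] constructed a convex highest wave with computer assistance. Exact asymptotics at the crest, which we do not treat, are proved in [5, 11].

### The theorem

Call $(\varphi,\mu)\in\mathcal S$ a *wave* if $\mu<1$ and $\varphi$ is nonconstant and nonincreasing on $[0,\ell]$. Its *gap* is $\lambda=\mu-2\varphi(0)>0$.

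**Theorem.** *Let $P>0$ be arbitrary and put $a=\sqrt{\tanh k/(4\pi)}$.*

**(a)** *For each $\lambda\in(0,\mu^*)$ there is exactly one wave $\Gamma(\lambda)=(\varphi_\lambda,\mu_\lambda)$ with gap $\lambda$. The curve $\Gamma$ is real-analytic in $X\times\mathbb R$ and tends to $(0,\mu^*)$ as $\lambda\to\mu^*$.*

**(b)** *As $\lambda\to0$, we have $\|\varphi_\lambda\|_X\to\infty$ and $\operatorname{dist}(\Gamma(\lambda),\partial\mathcal U)\to0$. Every sequence $\lambda_n\to0$ has a subsequence along which $\Gamma(\lambda_n)$ converges uniformly to a solution $(\varphi,\mu)$ of (1) with $0<\mu<1$. The function $\varphi$ is even, $P$-periodic, strictly increasing on $(-P/2,0)$ and smooth on $\mathbb R\setminus P\mathbb Z$. For all $x,y\in\mathbb R$,*

$$\varphi(0)=\frac\mu2,\qquad \frac\mu2-\varphi(x)\ge a\sqrt{d(x)},\qquad |\varphi(x)-\varphi(y)|\le\frac8a\,|x-y|^{1/2}.$$

**(c)** *Let $\mathfrak R:[0,\infty)\to\mathcal S$ be any continuous, locally injective curve satisfying (2) and one of (i)–(iii). Then $\mathfrak R(s)=\Gamma(\lambda(s))$ for $s>0$, where $\lambda(s)$ decreases strictly to $0$ as $s\to\infty$.*

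Parts (b) and (c) contain the full main theorem of [7]. Part (a) constructs the branch itself, with no assumption on the local branch. The uniqueness in (a) and the global parametrisation by the gap appear to be new.

### What is simpler

1. **Global bifurcation theory is not used.** A multiplier identity (Section 4) shows that the gap is a nondegenerate parameter along the whole branch. This replaces the theory of analytic varieties behind [2], the bifurcation expansions, and the analysis of closed loops in [7].
2. **No estimate is carried out on a singular solution.** In [7] one proves $C^\beta$ regularity for $\beta<1/2$, then the sharp bound at the crest, and then the global bound by interpolation. Here a few lines give a uniform Lipschitz bound for $(\mu/2-\varphi)^2$ on smooth waves, and this passes to the limit.
3. **Little is needed about the kernel.** We use only that $L$ is a positive superposition of resolvents of $-\partial_x^2$, together with the size of $m$. Kernel asymptotics, the periodised kernel and Besov spaces do not appear.

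Beyond calculus and Fourier series, we use Herglotz's representation of positive harmonic functions, the Arzelà–Ascoli theorem, the Fredholm alternative and the analytic implicit function theorem. No result of [2] or [7] is used.

Several ideas do come from [7]: the representation (4), the smoothness bootstrap, the sign conditions of Lemma 3, and the use of symmetric differences to bound a norm by a lower power of itself. The lower bound in Lemma 4 is a Sturm comparison, and Lemma 6 uses Picone's identity. The expansion in Lemma 7 is modelled on one used by Lei, Liu and Ren [10] for the De Gregorio equation.

Throughout we write $u=\mu/2-\varphi$, so that (1) becomes

$$u^2=Lu-c,\qquad c=\tfrac14\mu(2-\mu).\tag{3}$$

For a wave, $u$ is positive and nondecreasing on $[0,\ell]$, and $\lambda=2u(0)$. We also call $u$ a wave.

## 2. The operator $L$

For $t>0$, let $R_t=(t^2-\partial_x^2)^{-1}$ be convolution with $e^{-t|x|}/(2t)$.

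**Lemma 1.** *There is a positive measure $\nu$ on $(0,\infty)$ such that*

$$m(\xi)=\int\frac{d\nu(t)}{t^2+\xi^2}.\tag{4}$$

*Hence $m$ is strictly decreasing on $[0,\infty)$, and $L=\int R_t\,d\nu(t)$ is convolution with the positive kernel $K(x)=\int e^{-t|x|}(2t)^{-1}d\nu(t)$, which has integral $1$. For $x>0$ and $n\ge1$,*

$$K(x)\le x^{-1/2},\qquad |K^{(n)}(x)|\le C_nx^{-n-1/2},\qquad C_1=\tfrac12.\tag{5}$$

*Proof.* Herglotz's theorem [1, Chapter 7] says that every positive harmonic function on the upper half-plane has the form

$$\gamma\operatorname{Im}z+\int_{\mathbb R}\frac{\operatorname{Im}z}{|z-t|^2}\,d\sigma(t),$$

with $\gamma\ge0$ and $\sigma$ a positive measure. Both $z$ and $\tan z$ map the upper half-plane into itself. Hence so does $\sqrt z\sqrt{\tan z}$, with principal square roots. At $z=i\xi$ its imaginary part is $\xi m(\xi)$, so

$$m(\xi)=\gamma+\int_{\mathbb R}\frac{d\sigma(t)}{t^2+\xi^2}.$$

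Since $m(\infty)=0$ and $m(0)=1$, we get $\gamma=0$, $\sigma(\{0\})=0$ and $\int t^{-2}d\sigma=1$. Let $\nu$ be the image of $\sigma$ under $t\mapsto|t|$.

Put $C_n=\frac12\sup_{\tau>0}\tau^{n-1}(1+\tau^2)e^{-\tau}$, so that $C_1=\frac12$. Then

$$|K^{(n)}(x)|=\frac12\int t^{n-1}e^{-tx}d\nu\le C_nx^{1-n}\int\frac{d\nu}{1+t^2x^2}=C_nx^{-n-1}m(1/x)\le C_nx^{-n-1/2}.$$

Integrating the bound for $K'$ from $x$ to $\infty$ gives the bound for $K$. ∎

**Positivity.** Let $f$ be odd, $P$-periodic and locally integrable. Then $R_tf$ is odd and periodic, so it vanishes at $0$ and $\ell$. On $[0,\ell]$ it is therefore given by the Dirichlet Green function:

$$R_tf(x)=\int_0^\ell\frac{\sinh(t\min(x,y))\,\sinh(t(\ell-\max(x,y)))}{t\sinh t\ell}\,f(y)\,dy.$$

If $f\ge0$ on $(0,\ell)$ and $f$ is not almost everywhere zero, it follows that

$$R_tf>0\ \text{ on }(0,\ell),\qquad (R_tf)'(0)>0>(R_tf)'(\ell).\tag{6}$$

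Below, $C^r$ denotes the usual Hölder space of bounded functions on $\mathbb R$. For integer $r$, it consists of the functions with bounded continuous derivatives up to order $r$.

**Lemma 2.** *The operator $L$ maps $C^\beta$ boundedly into $C^{\beta+1/2}$ if $0\le\beta<\frac12$, and into $C^1$ if $\frac12<\beta<1$. In the second case,*

$$(Lf)'(x)=\int_0^\infty|K'(y)|\,\bigl(f(x+y)-f(x-y)\bigr)\,dy.\tag{7}$$

*In particular, $L$ is compact on $X$.*

*Proof.* Let $\|f\|_{C^\beta}\le1$ and $K_\varepsilon=\min(K,K(\varepsilon))$. By (5), $\|K-K_\varepsilon\|_{L^1}\le4\sqrt\varepsilon$. The derivative of $K_\varepsilon*f$ is the integral in (7) taken over $y>\varepsilon$, and the integrand is $O(y^{-3/2}\min(y^\beta,1))$.

If $\beta>\frac12$, this bound is integrable on $(0,\infty)$, and we let $\varepsilon\to0$. If $\beta<\frac12$, then $(K_\varepsilon*f)'=O(\varepsilon^{\beta-1/2})$. So both $K_\varepsilon*f$ and $(K-K_\varepsilon)*f$ change by $O(\varepsilon^{\beta+1/2})$ between points at distance $\varepsilon$. ∎

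**Bootstrapping.** Since $L$ commutes with differentiation, it maps each of the spaces $C^0,C^{1/3},C^{2/3},C^1,C^{4/3},\dots$ boundedly into the next. For bounded $f$ the same gain holds locally on any open set. Indeed, if $\chi$ is a smooth cutoff equal to $1$ near a point, then $L((1-\chi)f)$ is smooth near that point by (5).

Iterating $u=\sqrt{Lu-c}$ gives two facts about continuous, nonnegative, $P$-periodic solutions of (3):

- **(B1)** Such a solution is smooth wherever it is positive.
- **(B2)** A family of such solutions that is bounded and uniformly bounded away from zero is bounded in $C^3$. By Arzelà–Ascoli, uniform convergence in such a family implies convergence in $C^2$.

## 3. Estimates for waves

Let $u$ be a wave. It is smooth by (B1), and $g_t=R_tu'$ satisfies (6). Differentiating (3) gives

$$2uu'=\int g_t\,d\nu(t).\tag{8}$$

We may differentiate further under the integral sign, since $\|R_tf\|_\infty\le t^{-2}\|f\|_\infty$ and $\int t^{-2}d\nu=1$.

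**Lemma 3.** *Every wave satisfies $u'>0$ on $(0,\ell)$ and $u''(0)>0>u''(\ell)$. The waves form an open subset of $\mathcal S$.*

*Proof.* The signs follow from (6), (8) and the derivative of (8), because $u'(0)=u'(\ell)=0$. They persist under even, periodic perturbations that are small in $C^2$. Openness now follows from (B2). ∎

**Lemma 4.** *Every wave satisfies $2u(0)<\mu^*<2u(\ell)$ and*

$$u(x)\ge a\sqrt{d(x)},\qquad |u(x)-u(y)|\le\frac8a\,|x-y|^{1/2}\qquad(x,y\in\mathbb R).\tag{9}$$

*Proof. Lower bound.* Fix $x\in(0,\ell]$ and put $\xi=\pi/x$. Multiply $-g_t''+t^2g_t=u'$ by $\sin\xi y$ and integrate by parts twice:

$$(t^2+\xi^2)\int_0^xg_t(y)\sin\xi y\,dy=\int_0^xu'(y)\sin\xi y\,dy+\xi g_t(x).$$

The last term is nonnegative, and it vanishes if $x=\ell$. Divide by $t^2+\xi^2$ and integrate against $\nu$. By (4) and (8),

$$\int_0^x\bigl(2u(y)-m(\xi)\bigr)\,u'(y)\sin\xi y\,dy\ge0,$$

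with equality if $x=\ell$. Since $u'>0$, the case $x=\ell$ gives $2u(0)<\mu^*<2u(\ell)$. The general case gives

$$2u(x)\ge m(\pi/x)=\sqrt{(x/\pi)\tanh(\pi/x)}\ge2a\sqrt x.$$

*Upper bound.* Let $M=\max|(u^2)'|>0$, attained at $x\in(0,\ell)$, and put $\delta=d(2x)>0$. For $y>0$ we estimate $D(y)=|u(x+y)-u(x-y)|$ in two ways.

First, $d(x+y)+d(x-y)\ge\delta$, so the lower bound gives $u(x+y)+u(x-y)\ge a\sqrt\delta$. Hence

$$D(y)=\frac{|u^2(x+y)-u^2(x-y)|}{u(x+y)+u(x-y)}\le\frac{2M}{a\sqrt\delta}\,y=:Ay.$$

Second, since $u$ is positive, even and periodic,

$$D(y)\le|u^2(y+x)-u^2(y-x)|^{1/2}\le\sqrt{M\delta}=:B.$$

The product $AB=2M^{3/2}/a$ does not depend on $\delta$. By (3), (5) and (7),

$$M\le\frac12\int_0^\infty y^{-3/2}\min(Ay,B)\,dy=2\sqrt{AB}=\sqrt{8/a}\;M^{3/4}.$$

Thus $\sqrt M\le8/a$. Finally, $|u(x)-u(y)|^2\le|u^2(x)-u^2(y)|\le M|x-y|$ for all $x,y$. ∎

**Corollary 5.** *Let $(u_n,\mu_n)$ be waves whose gaps tend to $\lambda\in[0,\mu^*)$. Then a subsequence converges uniformly to a solution $(u,\mu)$ of (3) with $2u(0)=\lambda$ and $0<\mu<1$. The limit is even, $P$-periodic, nonconstant and nondecreasing on $[0,\ell]$, and it satisfies (9). If $\lambda>0$, it is a wave.*

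*Proof.* By (9) and Arzelà–Ascoli, a subsequence of $u_n$ converges uniformly. Then $c_n=Lu_n-u_n^2$ and $\mu_n=1-\sqrt{1-4c_n}$ converge too. The equation, symmetry, monotonicity and (9) pass to the limit. The limit is nonconstant because $2u(0)<\mu^*\le2u(\ell)$.

Since $K$ is positive with integral $1$,

$$c=Lu(0)-u(0)^2>u(0)-u(0)^2\ge0,$$

so $\mu>0$. Also $\mu\le1$. Integrating (1) over a period gives $\int\varphi^2=(\mu-1)\int\varphi$, which excludes $\mu=1$. If $\lambda>0$, then $u$ is smooth by (B1), so it is a wave. ∎

## 4. The gap determines the wave

In this section we rescale $x$ so that $P=2\pi$. The rescaled symbol, still called $m$, again has the form (4), and this is the only property of it that we use. Put

$$e_j(x)=\sin\bigl((j-\tfrac12)x\bigr),\qquad j\ge1.$$

These functions are orthogonal on $(0,\pi)$, with $\int_0^\pi e_j^2=\pi/2$.

**Lemma 6.** *If $u$ is a wave and $v=\sum_{j\ge1}A_je_j\in L^2(0,\pi)$, then*

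$$\frac\pi2\sum_{j\ge1}m(j)A_j^2\le\int_0^\pi2u\,v^2\,dx.$$

*Proof.* Put $h=u'/\sin x$ and $H_t=g_t/\sin x$. By Lemma 3 and (6), these functions are smooth, even, periodic and strictly positive. In particular their derivatives vanish at $0$ and $\pi$. On $(0,\pi)$, the equation for $g_t$ and (8) become

$$\mathcal BH_t:=-H_t''-2\cot x\,H_t'+(1+t^2)H_t=h,\qquad \int H_t\,d\nu(t)=2uh.\tag{10}$$

*Step 1: $H_t'\le0$ on $[0,\pi]$.* Let $\kappa=\max_{[0,\pi]}h'/h\ge0$. Differentiating the first equation in (10) gives

$$\mathcal B(H_t'-\kappa H_t)=h'-\kappa h-\frac{2H_t'}{\sin^2x}\le-\frac{2H_t'}{\sin^2x}.$$

The function $H_t'-\kappa H_t$ is nonpositive at $0$ and $\pi$. At a positive interior maximum, the left side above would be positive and the right side negative. Hence $H_t'\le\kappa H_t$ on $[0,\pi]$.

Integrating against $\nu$ gives $(uh)'\le\kappa uh$. So $h'/h\le\kappa-u'/u<\kappa$ on $(0,\pi)$. The maximum $\kappa$ is therefore attained at an endpoint, and $\kappa=0$.

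*Step 2.* Let $V=H_t\sin(x/2)$. By (10), Step 1 and the identity $2\cot x=\cot(x/2)-\tan(x/2)$,

$$-V''+\bigl(t^2+\tfrac34\bigr)V=\bigl(h-\tan(x/2)H_t'\bigr)\sin(x/2)\ge\frac h{H_t}V.\tag{11}$$

Let $z=\sum_{j\le N}b_je_j$ be a finite sum. The quotient $z/V$ is smooth on $[0,\pi]$, and $z(0)=V'(\pi)=0$. Integration by parts therefore gives

$$-\int_0^\pi V''\frac{z^2}V=\int_0^\pi z'^2-\int_0^\pi\Bigl(z'-\frac{zV'}V\Bigr)^2\le\int_0^\pi z'^2.$$

Multiply (11) by $z^2/V$ and integrate. Since $(j-\frac12)^2+\frac34\le j^2$, we obtain

$$\int_0^\pi\frac h{H_t}z^2\le\int_0^\pi\Bigl(z'^2+\bigl(t^2+\tfrac34\bigr)z^2\Bigr)\le\frac\pi2\sum_{j\le N}(t^2+j^2)b_j^2.$$

Choose $b_j=A_j/(t^2+j^2)$. Then

$$\int_0^\pi\frac{H_t}hv^2\ge\int_0^\pi\Bigl(2vz-\frac h{H_t}z^2\Bigr)\ge\frac\pi2\sum_{j\le N}\frac{A_j^2}{t^2+j^2}.$$

Integrate against $\nu$, using (4) and (10), and let $N\to\infty$. ∎

**Lemma 7.** *Let $u_1,u_2$ be waves, possibly equal, and put $p=u_1+u_2$. Let $w$ be smooth, even and $P$-periodic. If $w(0)=0$ and $pw-Lw$ is constant, then $w=0$.*

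*Proof.* The function $v=w/(2\sin(x/2))$ is smooth and odd, and $v(x+2\pi)=-v(x)$. So $v=\sum A_je_j$ with rapidly decreasing coefficients, and

$$w=\sum_{j\ge1}A_j\bigl(\cos(j-1)x-\cos jx\bigr).$$

Consequently

$$Lw'=\sum_{j\ge1}j\,m(j)(A_j-A_{j+1})\sin jx,\qquad w\cot\frac x2=2v\cos\frac x2=\sum_{j\ge1}(A_j+A_{j+1})\sin jx.$$

We multiply $(pw)'=Lw'$ by $w\cot(x/2)$ and integrate over $(0,\pi)$. On the left, write $(pw)'w=p'w^2+\frac12p(w^2)'$ and integrate by parts. The boundary terms vanish, so

$$\int_0^\pi(pw)'\,w\cot\frac x2=\int_0^\pi(p+p'\sin x)\,v^2.$$

On the right, orthogonality gives

$$\int_0^\pi(Lw')\,w\cot\frac x2=\frac\pi2\sum_{j\ge1}j\,m(j)(A_j^2-A_{j+1}^2)=\frac\pi2\sum_{j\ge1}\bigl(j\,m(j)-(j-1)m(j-1)\bigr)A_j^2.$$

Since $m$ is decreasing, this is at most $\frac\pi2\sum m(j)A_j^2$. By Lemma 6, averaged over $u_1$ and $u_2$, that is at most $\int_0^\pi pv^2$. Hence

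$$\int_0^\pi p'\sin x\;v^2\,dx\le0.$$

As $p'>0$ on $(0,\pi)$, we conclude that $v=0$. ∎

## 5. Proof of the theorem

We return to the original scaling.

### Small waves

As in the argument of Crandall and Rabinowitz [3], put $\varphi=s\phi$ and consider

$$\mu\phi-L\phi-s\phi^2=0,\qquad \phi(0)=1.$$

For $s=0$ this has the solution $(\phi,\mu)=(\cos kx,\mu^*)$. The linearisation there is

$$(\dot\phi,\dot\mu)\mapsto\bigl((\mu^*-L)\dot\phi+\dot\mu\cos kx,\ \dot\phi(0)\bigr).$$

It is a compact perturbation of an isomorphism of $X\times\mathbb R$. Comparing Fourier coefficients shows that it is injective, because $m$ is strictly decreasing. So it is invertible, and the implicit function theorem gives a local curve in $\mathcal S$ satisfying (2).

*Every* continuous curve in $\mathcal S$ satisfying (2) consists of waves for small $s>0$. Indeed, $\varphi(s)$ is bounded in $C^3$ for small $s$, by (B2). Bootstrapping the equation $\phi=L\phi/(\mu-\varphi)$ shows the same for $\phi=\varphi(s)/s$. Hence $\phi\to\cos kx$ in $C^2$. For small $s>0$, it follows that $\varphi(s)$ is strictly decreasing on $[0,\ell]$, while $\mu(s)<1$ by continuity.

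### Proof of (a)

If two waves have the same gap, Lemma 7 applied to $w=u_1-u_2$ gives $u_1=u_2$. Their speeds $\mu=1-\sqrt{1-4c}$ then agree too. This proves uniqueness.

For existence, consider the polynomial map of $X\times\mathbb R$ into itself given by

$$\Phi(u,\mu)=\bigl(u^2-Lu+\tfrac14\mu(2-\mu),\ 2u(0)\bigr).$$

Its derivative at a wave is

$$(w,\dot\mu)\mapsto\bigl(2uw-Lw+\tfrac12(1-\mu)\dot\mu,\ 2w(0)\bigr).$$

This differs from the isomorphism $(w,\dot\mu)\mapsto(2uw,\dot\mu)$ by a compact operator. If $(w,\dot\mu)$ is in its kernel, then $w=(Lw+\text{const})/(2u)$ is smooth by bootstrapping. Lemma 7 with $u_1=u_2=u$ gives $w=0$, and then $\dot\mu=0$ because $\mu<1$. So the derivative is invertible.

Near any wave, the equation $\Phi=(0,\lambda)$ therefore has a solution depending analytically on $\lambda$. These solutions are waves by Lemma 3. Thus the set of gaps of waves is open, and it lies in $(0,\mu^*)$ by Lemma 4. It is nonempty because small waves exist, and it is relatively closed by Corollary 5. Hence it equals $(0,\mu^*)$, and $\Gamma$ is analytic.

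Finally, for each small $\varepsilon>0$, the gaps of the small waves with $0<s<\varepsilon$ fill an interval with right endpoint $\mu^*$. By uniqueness, $\Gamma(\lambda)\to(0,\mu^*)$ as $\lambda\to\mu^*$.

### Proof of (b)

The pair $(\varphi_\lambda+\lambda/2,\mu_\lambda)$ lies in $\partial\mathcal U$, so $\operatorname{dist}(\Gamma(\lambda),\partial\mathcal U)\to0$. For small $\lambda$, (9) at $x=(\lambda/a)^2$ gives $u(x)-u(0)\ge\lambda/2$. Since $\alpha>\frac12$,

$$\|\varphi_\lambda\|_X\ge\frac\lambda2\Bigl(\frac a\lambda\Bigr)^{2\alpha}\to\infty.$$

Given $\lambda_n\to0$, Corollary 5 provides a limit $(u,\mu)$ with $u(0)=0$ and $0<\mu<1$, satisfying (9). These are the estimates claimed in (b). In particular, $u$ is positive off $P\mathbb Z$, and it is smooth there by (B1).

It remains to prove strict monotonicity. The function $u$ is continuous and monotone on $[0,\ell]$ and smooth on $(0,\ell]$, so it is absolutely continuous. By (6), $(R_tu)'=R_tu'>0$ on $(0,\ell)$ for every $t$. Hence

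$$u^2=\int R_tu\,d\nu(t)-c$$

is strictly increasing on $[0,\ell]$. Equivalently, $\varphi$ is strictly increasing on $[-P/2,0]$.

### Proof of (c)

We showed above that $\mathfrak R(s)$ is a wave for small $s>0$. Let $(0,s^*)$ be the largest interval on which this holds, and let $\lambda(s)$ be the gap. On this interval $\mathfrak R=\Gamma\circ\lambda$. So $\lambda$ is continuous and locally injective, and therefore strictly monotone. It is decreasing, because $\lambda(s)<\mu^*$ and $\lambda(s)\to\mu^*$ as $s\to0$. Let $\lambda_0\ge0$ be its limit as $s\to s^*$.

Suppose that $s^*<\infty$. Then $\lambda_0>0$, since $\mathfrak R(s^*)\in\mathcal U$. Thus $\mathfrak R(s^*)=\Gamma(\lambda_0)$ is a wave, and Lemma 3 contradicts the maximality of $s^*$. Hence $s^*=\infty$, and (iii) fails.

If $\lambda_0>0$, then $\mathfrak R$ stays in the compact subset $\Gamma([\lambda_0,\mu^*))\cup\{(0,\mu^*)\}$ of the open set $\mathcal U$. Then (i) and (ii) fail as well, contrary to assumption. Therefore $\lambda_0=0$.

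By (b), both (i) and (ii) hold, and every unbounded sequence $s_n$ has a subsequence along which $\varphi(s_n)$ converges uniformly to a highest wave with all the stated properties. ∎
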